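\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{example}{Example}
\newcommand{\ho}{\mathring{h}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Optimal convergence by the maximum principle]
{A Maximum Principle Proof of the Optimal Convergence Theorem for
Mean Curvature Flow in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei and Xu proved that a complete submanifold of dimension $n\ge6$ in a
hyperbolic space, subject to an optimal pinching condition, contracts to
a round point under the mean curvature flow. We give a short proof, which
is valid for all $n\ge4$. A single application of the weak maximum
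principle yields the decay of both the traceless second fundamental form
and its gradient, relative to the mean curvature. No integral estimate,
iteration scheme or classification of blow-up limits is needed.
\end{abstract}

\maketitle

\section{Introduction}

Sphere theorems recover the topology of a manifold from a pinching
condition on its curvature, and curvature flows have turned many of them
into differentiable statements \cite{Ha,Br}. For a submanifold, the
natural quantities to compare are the second fundamental form $h$ and the
mean curvature vector $H$. Let $M^n$ be a connected manifold immersed in
the simply connected space form $\mathbb F^{n+q}(c)$ of curvature $c$,
and put
\[
\alpha(n,|H|,c)=nc+\frac{n}{2(n-1)}|H|^2
-\frac{n-2}{2(n-1)}\sqrt{|H|^4+4(n-1)c|H|^2}.
\]
This function comes from the rigidity theory of submanifolds with
parallel mean curvature; see the survey \cite{LX2}. Shiohama and Xu
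\cite{SX} showed that it also governs the topology.

\begin{theorem}
If $n\ge4$ and $c\ge0$, a complete oriented submanifold of
$\mathbb F^{n+q}(c)$ with $\sup_M(|h|^2-\alpha(n,|H|,c))<0$ is
homeomorphic to a sphere.
\end{theorem}

A family of immersions $F_t=F(\cdot,t)$, $0\le t<T$, with images $M_t$,
is a mean curvature flow if $\partial_tF=H$. We say that it
\emph{converges to a round point} if $F_t$ tends uniformly to a point $o$
as $t\to T$, and the maps
\[
\widetilde F_t=\frac{\exp_o^{-1}\circ F_t}{\sqrt{2n(T-t)}}
\]
converge in $C^\infty$ to an embedding onto the unit sphere of an
$(n+1)$-dimensional subspace of the tangent space at $o$. Huisken
\cite{Hu} established this behavior for closed uniformly convex
hypersurfaces of Euclidean space. Andrews and Baker \cite{AB} treated
pinched submanifolds of any codimension, and Baker \cite{Ba} treated
submanifolds of spheres. In the hyperbolic space $\mathbb H^{n+q}(c)$,
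Andrews and Chen \cite{AC} dealt with closed hypersurfaces of positive
Ricci curvature, and Liu, Xu, Ye and Zhao \cite{LXYZ} obtained the
following result.

\begin{theorem}
If $n\ge4$, the mean curvature flow of a closed submanifold of
$\mathbb H^{n+q}(c)$ with $|h|^2\le\frac1{n-1}|H|^2+2c$ converges to a
round point in finite time.
\end{theorem}

Liu, Xu and Zhao asked for the optimal form of this theorem (see
\cite[Conjecture A]{LX}).

\begin{conj}
For $n\ge3$, the same conclusion holds for every complete submanifold of
$\mathbb H^{n+q}(c)$ with $\sup(|h|^2-\alpha(n,|H|,c))<0$ and
$|H|^2+n^2c>0$.
\end{conj}

The main theorem of Lei and Xu \cite{LX} confirms the conjecture for
$n\ge6$. We give a simpler proof of their theorem, and the same proof
covers $n=4$ and $n=5$.

\begin{mthm}
Let $n\ge4$ and $c<0$, and let $F_0:M^n\to\mathbb H^{n+q}(c)$ be a
complete immersion such that
\[
\sup_M\big(|h|^2-\alpha(n,|H|,c)\big)<0
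\qquad\text{and}\qquad |H|^2+n^2c>0 .
\]
Then $M$ is compact, the mean curvature flow starting at $F_0$ has a
unique smooth solution on a finite maximal interval $[0,T)$, and this
solution converges to a round point. In particular, $M$ is diffeomorphic
to the standard sphere $\mathbb S^n$.
\end{mthm}

As observed in \cite{LX}, the hypothesis cannot be weakened to
$|h|^2\le\alpha$.

\begin{example}
The tube of radius $r$ about a geodesic of $\mathbb H^{n+1}(-1)$ has
principal curvatures $\coth r,\dots,\coth r,\tanh r$. It is complete and
noncompact, with $|H|>n$ and $|h|^2=\alpha(n,|H|,-1)$.
\end{example}

Let $\ho$ be the traceless part of $h$. The proof in \cite{LX} follows
Huisken's scheme. It preserves the pinching by means of estimates for
$\alpha$ and its first two derivatives. It then bounds $|\ho|$ using a
sharp estimate of Simons' identity, $L^p$ estimates, a Sobolev inequality
and De Giorgi iteration, and finally proves a separate gradient estimate.
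For quadratic pinching conditions, the iteration has since been replaced
by blow-up arguments \cite{LN,Ng,BN}; see also \cite{Ch} for tensorial
conditions. In \cite{Ng,BN} one first proves $|\nabla h|\le C|H|^2+C$ by
the method of Huisken and Sinestrari \cite[Theorem 6.1]{HS}. One then
extracts a limit flow, and identifies it by the strong maximum principle
and a classification theorem.

Our proof rests on two observations. Take $c=-1$. First, the pinching
condition says that the ratio
\[
\frac{|H||\ho|}{\frac1n|H|^2-|\ho|^2-n}
\]
has positive denominator and is less than $\sqrt{n(n-1)}/(n-2)$. The
maximum of this ratio does not increase along the flow, so $\alpha$ is
never differentiated. Second, with $w=|H|^2-2n|\ho|^2$, the maximum
principle applies directly to
\[
w^\sigma\left(\frac{|\nabla h|^2}{w^2}+N\frac{|\ho|^2}{w}\right)
\]
for large $N$ and small $\sigma>0$. The obstacle to a pointwise proof of
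Huisken's estimate is a reaction term of size $\sigma|\ho|^2$. Here it is
absorbed by the good second-derivative term in the evolution of
$|\nabla h|^2/w^2$, because the Ricci identity forces $\nabla^2h$ to be
large wherever $\ho$ is large.

The quotient $|\nabla h|^2/w^2$ and the good quartic term in its
evolution are taken from \cite{HS,Ng,BN}. Bounding $|\nabla^2h|$ from
below by a commutator is a device of Peng and Terng \cite{PT} for minimal
hypersurfaces. To our knowledge, their combination in Section 4 is new,
as is the monotonicity in Section 3. The passage from the estimates to
convergence follows \cite{Ha,Hu,AB}, and we include it in Section 5.

\section{Notations and formulas}

From now on $n\ge4$ and, after scaling, $c=-1$. We write $g$ for the
induced metric, $\ho=h-\frac1n g\otimes H$, and
$\Box=\nabla_{\partial_t}-\Delta$, where $\nabla_{\partial_t}$ is the
metric-compatible time derivative of \cite{AB}. On functions,
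$\Box=\partial_t-\Delta$. The letter $C$ denotes positive constants that
may depend on $F_0$ but not on the point or the time.

Let $\{e_i\}$ and $\{\nu_\beta\}$ be orthonormal tangent and normal
frames, and let $h^\beta$ be the matrix
$(\langle h(e_i,e_j),\nu_\beta\rangle)$. Where $H\neq0$, we choose
$\nu_1=H/|H|$ and $h^1=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$.
The matrices $h^\beta$ with $\beta>1$ are then traceless. Put
\[
a=|h^1|^2,\qquad P=\sum_{\beta>1}|h^\beta|^2,
\]
so that
\[
|h|^2=a+P,\qquad a=|\ho^1|^2+\tfrac1n|H|^2,\qquad |\ho|^2=|\ho^1|^2+P.
\]

We use the following standard facts \cite{AB,Ba,LXYZ}. A closed immersion
has a unique smooth flow on a maximal interval $[0,T)$, and $|h|$ is
unbounded if $T<\infty$. Along the flow,
\begin{gather}
\partial_tg=-2\langle H,h\rangle,\qquad
\Box H=\sum_{i,j}\langle H,h_{ij}\rangle h_{ij}-nH,\label{evH}\\
\Box|\ho|^2=-2|\nabla\ho|^2+2R_1-\tfrac2n|\langle H,h\rangle|^2
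+2n|\ho|^2,\label{evh}\\
|\Box\nabla^kh|\le C_k\Big(|\nabla^kh|
+\sum_{i+j+l=k}|\nabla^ih||\nabla^jh||\nabla^lh|\Big),\label{evk}
\end{gather}
where
$R_1=\sum_{\beta,\gamma}\big(\langle h^\beta,h^\gamma\rangle^2
+|[h^\beta,h^\gamma]|^2\big)$. The Codazzi equation gives
$|\nabla h|^2\ge\frac3{n+2}|\nabla H|^2$. Since $n\ge4$, this implies
\begin{equation}\label{cod}
|\nabla\ho|^2=|\nabla h|^2-\tfrac1n|\nabla H|^2
\ge\tfrac12|\nabla h|^2\ge\tfrac1n|\nabla H|^2 .
\end{equation}

The next lemma is a form of the reaction estimate of \cite{AB}; compare
\cite[Lemma 3.1]{Ly}.

\begin{lemma}\label{evo}
Where $H\ne0$,
\begin{align}
\Box|H|^2&=-2|\nabla H|^2+2(a-n)|H|^2,\label{H2}\\
\Box|\ho|^2&\le-2|\nabla\ho|^2+2(a+n)|\ho|^2
-2P\big(\tfrac1n|H|^2-3|\ho|^2\big).\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Since $|\langle H,h\rangle|^2=a|H|^2$, \eqref{H2} follows from
\eqref{evH}. For symmetric matrices $A=\operatorname{diag}(a_i)$ and $B$,
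\[
\langle A,B\rangle^2+|[A,B]|^2
\le|A|^2\sum_iB_{ii}^2+\sum_{i\ne j}(a_i-a_j)^2B_{ij}^2\le2|A|^2|B|^2 .
\]
In the terms of $R_1$ with exactly one index equal to $1$, we may replace
$h^1$ by $\ho^1$. Hence $R_1\le a^2+4|\ho^1|^2P+2P^2$, and
\[
R_1-\tfrac an|H|^2\le a|\ho^1|^2+4|\ho^1|^2P+2P^2
=a|\ho|^2-P\big(\tfrac1n|H|^2-3|\ho^1|^2-2P\big).
\]
Substituting this in \eqref{evh} gives \eqref{h2}.
\end{proof}

Set
\[
G=\tfrac1n|H|^2-|\ho|^2-n,\qquad b=\frac{n-2}{\sqrt{n(n-1)}} .
\]
Part (i) of the following lemma is due to Shiohama and Xu \cite{SX}, and
the identity behind part (ii) appears in \cite{LX}.

\begin{lemma}\label{alg}
\textup{(i)} Every submanifold of $\mathbb H^{n+q}(-1)$ satisfies
$\Ric\ge\frac{n-1}n(G-b|H||\ho|)$.

\textup{(ii)} If $|H|>n$ and $|h|^2<\alpha$, then
$G-b|H||\ho|\ge\alpha-|h|^2$.
\end{lemma}

\begin{proof}
(i) For a unit vector $e$, the Gauss equation reads
\[
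\Ric(e,e)=\tfrac{n-1}{n}\big(\tfrac1n|H|^2-n\big)
+\tfrac{n-2}n\langle H,\ho(e,e)\rangle-\sum_j|\ho(e,e_j)|^2 .
\]
Every eigenvalue $\mu$ of a traceless symmetric matrix $A$ satisfies
\begin{equation}\label{eig}
\mu^2\le\tfrac{n-1}n|A|^2 .
\end{equation}
Thus $|\ho(e,e)|^2\le\sum_j|\ho(e,e_j)|^2\le\frac{n-1}n|\ho|^2$, and (i)
follows.

(ii) Let $\rho$ be the positive root of
$\rho^2+b|H|\rho=\frac1n|H|^2-n$. As $b^2+\frac4n=\frac n{n-1}$, the
quadratic formula gives $\rho^2=\alpha-\frac1n|H|^2$. Therefore
$|\ho|<\rho$, and
\[
G-b|H||\ho|=\rho^2-|\ho|^2+b|H|(\rho-|\ho|)\ge\rho^2-|\ho|^2
=\alpha-|h|^2.\qedhere
\]
\end{proof}

\section{Preservation of curvature pinching}

Let $F_0$ be as in the Main Theorem. By Lemma \ref{alg}, its Ricci
curvature has a positive lower bound, so $M$ is compact by Myers'
theorem. Let $F$ be the maximal flow, defined on $[0,T)$. By Lemma
\ref{alg}(ii) and compactness, there are constants $G_0>0$ and $\theta>b$
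such that, at $t=0$,
\begin{equation}\label{pinch}
G\ge G_0\qquad\text{and}\qquad G\ge\theta|H||\ho| .
\end{equation}

\begin{theorem}\label{pres}
The inequalities \eqref{pinch} hold for all $t\in[0,T)$. Moreover,
$T<\infty$ and $\min_{M_t}G\le\frac1{2(T-t)}$.
\end{theorem}

\begin{proof}
Let $[0,t_1)\subset[0,T)$ be the largest interval on which
$G>b|H||\ho|$. There $|H|>n$, and $r=|\ho|/|H|$ satisfies
$r^2+br<\frac1n$, that is, $r<1/\sqrt{n(n-1)}$. Hence
\[
G\ge(n-2)|\ho|^2\ge2|\ho|^2,\qquad\text{and so}\qquad
\tfrac1n|H|^2\ge3|\ho|^2 .
\]
Lemma \ref{evo} and \eqref{cod} give
\begin{align}
\Box G&\ge2a(G+n)-2n(a+P)+2P(G+n-2|\ho|^2)\notag\\
&=2aG+2P(G-2|\ho|^2)\ \ge\ 2aG.\label{evG}
\end{align}
In particular, $G\ge G_0$ on $[0,t_1)$. By Lemma \ref{evo} and Kato's
inequality, wherever $\ho\ne0$,
\[
\Box|H|\le(a-n)|H|,\qquad \Box|\ho|\le(a+n)|\ho| .
\]

Consider a positive spatial maximum of $f=|H||\ho|/G$. At such a point
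the equation $\nabla\log f=0$ reads
\[
(|h|^2-n)\,\nabla\log|\ho|=(|h|^2+n)\,\nabla\log|H| .
\]
Since $|h|^2\ge\frac1n|H|^2>n$, it follows that
$\langle\nabla|H|,\nabla|\ho|\rangle\ge0$. Therefore, at that point,
\[
G\,\Box f=\Box(|H||\ho|)-f\,\Box G
\le2a|H||\ho|-2\langle\nabla|H|,\nabla|\ho|\rangle-2afG\le0 .
\]
By the maximum principle, $f\le1/\theta$ on $[0,t_1)$. Then
$G-b|H||\ho|\ge(1-b/\theta)G_0$ on this interval, which forces $t_1=T$.

Finally, $a\ge\frac1n|H|^2>G$, so \eqref{evG} gives $\Box G\ge2G^2$.
Comparison with the equation $y'=2y^2$, starting at time $t$, shows that
$T-t\le(2\min_{M_t}G)^{-1}$.
\end{proof}

\begin{corollary}\label{cor}
Along the flow $|H|>n$, and there is a constant $\varepsilon>0$ such that
\[
\lambda_i\ge\varepsilon|H|,\quad
\tfrac1n|H|^2-3|\ho|^2\ge\varepsilon|H|^2,\quad
G\ge\varepsilon|H|^2,\quad
\Ric\ge(n-1)\varepsilon|H|^2 .
\]
\end{corollary}

\begin{proof}
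Now $r^2+\theta r<\frac1n$ with $\theta>b$, so
$r\le(1-\eta)/\sqrt{n(n-1)}$ for a fixed $\eta\in(0,1)$. This gives the
first inequality, by \eqref{eig}, and the second, since $n\ge4$. The
third follows from $\frac2{3n}|H|^2\le G+n\le(1+n/G_0)G$. The fourth
follows from the third and $\Ric\ge\frac{n-1}n(1-b/\theta)G$.
\end{proof}

\section{An estimate for the traceless second fundamental form
and the gradient}

The purpose of this section is to prove the following estimate.

\begin{theorem}\label{decay}
There are constants $\sigma\in(0,1)$ and $C$ such that, on
$M\times[0,T)$,
\[
|\ho|\le C|H|^{1-\sigma},\qquad|\nabla h|\le C|H|^{2-\sigma}.
\]
\end{theorem}

We begin with a pointwise consequence of the Ricci identity.

\begin{lemma}\label{comm}
Along the flow,
$|\ho|^2\le C\big(|H|^{-4}|\nabla^2h|^2+P+1\big)$.
\end{lemma}

\begin{proof}
For $i\ne j$, the Ricci identity and the equations of Gauss and Ricci
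give
\begin{multline*}
\big\langle(\nabla^2_{i,j}h-\nabla^2_{j,i}h)(e_i,e_j),\nu_1\big\rangle\\
=(\lambda_j-\lambda_i)\Big(\lambda_i\lambda_j-1
+\sum_{\beta>1}\big(h^\beta_{ii}h^\beta_{jj}-2(h^\beta_{ij})^2\big)\Big).
\end{multline*}
The sum over $\beta$ is at most $P$ in absolute value. By Corollary
\ref{cor}, $\lambda_i\lambda_j\ge\varepsilon^2|H|^2$ and
$|\lambda_i-\lambda_j|\le|H|$. Hence
\[
\varepsilon^2|H|^2|\lambda_i-\lambda_j|\le2|\nabla^2h|+|H|(1+P).
\]
Square this inequality, and use $1+P\le|H|^2$ and
$|\ho|^2=P+\frac1n\sum_{i<j}(\lambda_i-\lambda_j)^2$.
\end{proof}

Define
\[
w=|H|^2-2n|\ho|^2,\qquad \phi=\frac{|\ho|^2}w,\qquad Z=\frac{\nabla h}w,
\qquad L=\Box-\frac2w\nabla_{\nabla w}.
\]
By Corollary \ref{cor}, we have $1<\frac13|H|^2\le w\le|H|^2$ and
$\phi\le\frac1n$. For any function or tensor $X$,
\begin{equation}\label{quot}
L\Big(\frac Xw\Big)=\frac{\Box X}w-\frac Xw\cdot\frac{\Box w}w .
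\end{equation}
From \eqref{evh}, \eqref{cod} and Lemma \ref{evo}, together with
$|H|^2+2n|\ho|^2\le5w$, we obtain
\begin{equation}\label{evw}
nw|Z|^2+2a-10n\le\frac{\Box w}w\le Cw(1+|Z|^2).
\end{equation}

\begin{lemma}\label{key}
There are constants $N\ge1$ and $\kappa>0$ such that $\Phi=|Z|^2+N\phi$
satisfies
\[
L\Phi\le-\kappa w(1+|Z|^2)\Phi+C .
\]
\end{lemma}

\begin{proof}
Apply \eqref{quot} to $X=|\ho|^2$, using \eqref{h2}, \eqref{cod},
Corollary \ref{cor} and the lower bound in \eqref{evw}. The terms
$2a\phi$ cancel, and we get
\[
L\phi\le-w|Z|^2-2\varepsilon P+12n\phi\le-w|Z|^2-2\varepsilon P+12 .
\]
Next apply \eqref{quot} to $X=\nabla h$. By \eqref{evk},
$|\Box\nabla h|\le Cw|\nabla h|$, so
\[
L|Z|^2=-2|\nabla Z|^2+2\langle Z,LZ\rangle
\le-2|\nabla Z|^2-2nw|Z|^4+C_1w|Z|^2
\]
for some constant $C_1>0$. With $N=C_1+1+1/\varepsilon$, we conclude that
\begin{equation}\label{LD}
L\Phi\le-D+12N,\qquad\text{where}\quad
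D=|\nabla Z|^2+w|Z|^4+w|Z|^2+P .
\end{equation}

Now $\nabla^2h=w\nabla Z+\nabla w\otimes Z$ and
$|\nabla w|\le C|H||\nabla h|\le Cw^{3/2}|Z|$. Hence
$|\nabla^2h|^2\le Cw^2D$, and Lemma \ref{comm} gives
$|\ho|^2\le C(D+1)$. Since $\phi$ is bounded,
\[
w(1+|Z|^2)\Phi=w|Z|^4+(1+N\phi)w|Z|^2+N|\ho|^2\le C(D+1).
\]
Together with \eqref{LD}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
By the upper bound in \eqref{evw}, we can fix $\sigma\in(0,1)$ such that
$\sigma\,\Box w/w\le\frac\kappa2w(1+|Z|^2)$. Let $t'<T$, and suppose that
the maximum of $w^\sigma\Phi$ over $M\times[0,t']$ is attained at a
positive time. At that point $\nabla\Phi=-\sigma\Phi\nabla w/w$, and
\[
0\le w^{-\sigma}\Box(w^\sigma\Phi)
=L\Phi+\sigma\Phi\frac{\Box w}w
-\sigma(1-\sigma)\Phi\frac{|\nabla w|^2}{w^2}
\le-\frac\kappa2w\Phi+C .
\]
As $w>1$, the maximum value satisfies
$w^\sigma\Phi\le w\Phi\le2C/\kappa$. Thus $w^\sigma\Phi$ is bounded on
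$M\times[0,T)$. Since $w$ is comparable to $|H|^2$, the theorem follows.
\end{proof}

\section{Convergence}

Write $\tau=T-t$. We first determine the order of the curvature.

\begin{lemma}\label{rate}
We have $C^{-1}\le\tau|H|^2\le C$ and $\diam M_t\le C\sqrt\tau$.
\end{lemma}

\begin{proof}
It suffices to consider $t$ close to $T$. Let $\Lambda=\max_{M_t}|H|$.
Since $|h|\le|H|$, the function $|H|$ is unbounded on $M\times[0,T)$, and
\eqref{H2} gives $\Box|H|^2\le2|H|^4$. Comparison with $y'=2y^2$ shows
that $\Lambda^2\ge1/(2\tau)$.

Consider the intrinsic ball of radius $R=4\pi/(\sqrt\varepsilon\Lambda)$
about a point where $|H|=\Lambda$. By Theorem \ref{decay}, on this ball
\[
|H|\ge\Lambda-C\Lambda^{2-\sigma}R\ge\Lambda/2
\]
once $t$ is close to $T$, and hence
$\Ric\ge(n-1)\varepsilon\Lambda^2/4$. By Myers' argument, no geodesic
from the center minimizes beyond length $R/2$, so the ball is all of $M$.
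Finally, $\varepsilon\Lambda^2/4\le\min_{M_t}G\le1/(2\tau)$ by Corollary
\ref{cor} and Theorem \ref{pres}.
\end{proof}

\begin{lemma}\label{high}
Let $\delta_k=2^{-k}\sigma$. Then $\tau^{1/2}|\ho|\le C\tau^{\delta_1}$,
and $\tau^{(k+1)/2}|\nabla^kh|\le C_k\tau^{\delta_k}$ for every $k\ge1$.
\end{lemma}

\begin{proof}
The bounds for $\ho$ and $\nabla h$ follow from Theorem \ref{decay} and
Lemma \ref{rate}. Put $u_k=\tau^{k+1}|\nabla^kh|^2$, and note that $u_0$
is bounded. If $u_0,\dots,u_{k-1}$ are bounded, then \eqref{evk} gives
\[
\tau\Box u_k\le C(u_k+1),\qquad\tau\Box u_{k-1}\le-2u_k+C .
\]
For large $K$, the function $v=u_k+Ku_{k-1}$ then satisfies
$\tau\Box v\le-v+C$, so it is bounded. Thus every $u_k$ is bounded.

For any tensor $X$ on $M_t$, Taylor's formula in parallel frames along
geodesics gives $\sup|\nabla X|^2\le C(n)\sup|X|\sup|\nabla^2X|$. Taking
$X=\nabla^kh$ and using the bound on $u_{k+2}$, we pass from the
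assertion for $k$ to the assertion for $k+1$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Only the convergence remains to be shown. Let $\delta=\delta_2$. By
\eqref{evH} and Lemma \ref{high},
\[
\nabla_{\partial_t}H=\tfrac1n|H|^2H+O(\tau^{\delta-3/2}).
\]
Hence $\partial_t|H|^{-2}=-\frac2n+O(\tau^\delta)$. Since
$|H|^{-2}\to0$, integration from $t$ to $T$ gives
\begin{equation}\label{asym}
|H|^2=\frac n{2\tau}+O(\tau^{\delta-1}).
\end{equation}

The rescaled metrics $\tilde g=g/(2n\tau)$ satisfy
\[
\partial_t\tilde g=\frac1{2n\tau}
\Big[\Big(\frac1\tau-\frac2n|H|^2\Big)g-2\langle H,\ho\rangle\Big].
\]
By \eqref{asym} and Lemma \ref{high}, the norm
$|\nabla^k\partial_t\tilde g|_{\tilde g}$ is $O(\tau^{\delta-1})$ for
$k=0$, and $O(\tau^{\delta_k-1})$ for $k\ge1$. A family of metrics on a
closed manifold converges smoothly to a metric whenever the suprema of
all these norms are integrable in time \cite[Appendix A]{Br}. So
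$\tilde g\to\tilde g_T$ in $C^\infty$.

Since $|\partial_tF|\le C\tau^{-1/2}$ and $\diam M_t\le C\sqrt\tau$,
there is a point $o$ with $d(F_t,o)\le C\sqrt\tau$. In normal coordinates
at $o$, regard $F$ and $H=\partial_tF$ as vectors in $\mathbb R^{n+q}$.
The ambient covariant derivative of $H$ in time is
$\nabla_{\partial_t}H-\frac12\nabla|H|^2$. Here
$\nabla|H|^2=O(\tau^{\delta-3/2})$, and the Christoffel symbols
contribute $O(|H|^2)=O(\tau^{-1})$. Therefore
\[
\partial_tH=\frac H{2\tau}+O(\tau^{\delta-3/2}),\qquad\text{that is,}
\qquad\partial_t(\sqrt\tau H)=O(\tau^{\delta-1}).
\]
Thus $\sqrt\tau H$ converges uniformly to a map $V$, and $|V|^2=n/2$ by
\eqref{asym}. It follows that
\[
\widetilde F_t=-\frac1{\sqrt{2n\tau}}\int_t^TH\,ds
\ \longrightarrow\ \widetilde F_T:=-\sqrt{2/n}\,V
\]
uniformly, with $|\widetilde F_T|=1$.

The map $\widetilde F_t$ immerses $(M,\tilde g)$ isometrically into a
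fixed ball of $\mathbb R^{n+q}$, equipped with a rescaled hyperbolic
metric. These ambient metrics tend smoothly to the Euclidean one. By
Lemmas \ref{rate} and \ref{high}, the second fundamental form of
$\widetilde F_t$ and each of its covariant derivatives are bounded.
Differentiating the Gauss and Weingarten formulas therefore bounds
$\widetilde F_t$ in every $C^k$, and so
$\widetilde F_t\to\widetilde F_T$ in $C^\infty$.

The limit is an isometric immersion of $(M,\tilde g_T)$ into Euclidean
space. It is totally umbilical by Lemma \ref{high}, and its mean
curvature has length $n$ by \eqref{asym}. Hence it is a covering of an
$n$-sphere of radius one, which is centered at the origin because
$|\widetilde F_T|=1$. Since $M$ is connected and $\mathbb S^n$ is simply
connected, this covering is a diffeomorphism.
\end{proof}

\section{Final remarks}

The restriction $n\ge6$ in \cite{LX} comes from inequalities for the
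derivatives of $\alpha$ with respect to $|H|^2$. In the proof of Theorem
\ref{pres}, their role is played by the sign of
$\langle\nabla|H|,\nabla|\ho|\rangle$ at a maximum of $f$, which holds in
every dimension.

The assumption $n\ge4$ enters through two inequalities. One is
$\frac3{n+2}\ge\frac2n$, used in \eqref{cod}. The other is $n-2\ge2$,
used to control the terms containing $P$. Both fail for $n=3$, and we
make no claim about that case of the conjecture.

\end{document}
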